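\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F_2}
\newcommand{\C}{\mathcal C}
\newcommand{\Prop}{\mathcal P}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\eps}{\varepsilon}

\title{Testability of First-Order Properties in Bounded-Degree Graphs:\\ A Proof without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, K\"ohler and Peng proved that, in the bounded-degree model, every first-order property with quantifier prefix $\exists^*\forall^*$ is testable with a constant number of queries, whereas some property with prefix $\forall^*\exists^*$ is not. Their non-testable property consists of $3$-regular graphs and is a generalised subgraph freeness property, which settled a question of Goldreich and Ron on proximity-oblivious testers. Their proof describes the zig-zag construction of expanders in first-order logic.

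We give a short elementary proof of these results. Our property says that a graph holds many copies of a system of parity equations, with a solution written on just one of the copies. A period-halving argument shows that local rules can force this copy to exist, although a tester is unlikely to find it. The proof uses no expansion, eigenvalues or canonical testers, and it gives a lower bound of $\Omega(\log n)$ queries.
\end{abstract}

\section{Introduction}

A property tester inspects a small part of its input and has to tell inputs with a given property from inputs that are far from having it. In the \emph{bounded-degree model} of Goldreich and Ron~\cite{GR02}, the input is an $n$-vertex graph of maximum degree $d$, the tester asks for neighbours of vertices, and `far' means that more than $\eps dn$ edges have to be changed. A property is \emph{testable} if a number of queries independent of $n$ suffices.

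On graphs of bounded degree, both testers and sentences of first-order logic (FO) see only neighbourhoods of constant radius. Adler and Harwath~\cite{AH18} asked whether all FO properties are testable. Adler, K\"ohler and Peng~\cite{AKP} showed that they are not, and found the exact boundary in terms of quantifier prefixes. This paper gives a simpler proof of their result.

\subsection{Our contributions}

\subsubsection{Testability and non-testability of first-order logic}
Write $\Sigma_2$ and $\Pi_2$ for the prefix classes $\exists^*\forall^*$ and $\forall^*\exists^*$. We prove the following statement from~\cite{AKP}, for both graphs and relational structures.

\medskip
\emph{All properties in $\Sigma_2$ are testable (Theorem~\ref{thm:sigma2}), but some property of $3$-regular graphs in $\Pi_2$ is not (Theorem~\ref{thm:pi2}).}
\medskip

The only outside result used in the proof is Hoeffding's inequality. The argument is quantitative: our property needs $\Omega(\log n)$ queries for infinitely many $n$.

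\subsubsection{GSF-locality and proximity-oblivious testing}
Goldreich and Ron~\cite{GR11} characterised the properties with a constant-query proximity-oblivious tester by two conditions, \emph{GSF-locality} and \emph{non-propagation}. They asked whether the first implies the second. Our property also recovers the negative answer given in~\cite{AKP}.

\medskip
\emph{Some GSF-local property of graphs of degree at most $3$ is not testable, and so fails the non-propagation condition (Theorem~\ref{thm:gsf}).}
\medskip

We do not reprove the further results of~\cite{AKP} on FO-definable expanders, on graphs of degree at most $2$, and on particular neighbourhood properties.

\subsection{Our techniques}

Label each edge $uv$ of a graph $G$ with a bit $b$, and read it as the equation $X_u+X_v=b$ over $\F$. If $G$ has large girth, a few queries cannot tell a random solvable system from a uniformly random one, which is usually far from solvable. Solvability is not an FO property. It becomes one if a solution is written on the vertices, but then a tester can use the solution as well.

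We therefore take one copy of the system for each node of a tall binary tree, and write the solution only on the copy at the root. Local rules make the copies agree. A tester is unlikely to come near the root copy, while repairing an unsolvable system requires changes in every copy.

The remaining danger is a structure that obeys the local rules and has no root. To exclude it, we join each level of the tree into a cycle. The rules say that every such cycle, except at a root, has even length, and that passing to the parent halves the period. In a finite structure this cannot go on for ever. That is all we need to know about the models of our sentence. We never classify them or show that they are connected.

\subsection{Other related work}

The proof in~\cite{AKP} places iterated zig-zag products on the levels of a tree, determines all models of the resulting sentence, and proves that they expand. It then approximates their neighbourhood statistics by graphs with small components. Goldreich surveyed this construction~\cite{Gol24a} and obtained an explicit query lower bound for it~\cite{Gol24b}. Becker, Lubotzky and Mosheiff~\cite{BLM} found non-testable systems of relations between permutations, including commutation relations. Their results also rest on expansion, in part through work of Ioana~\cite{Ioa}. On the positive side, Adler and Stimpson~\cite{AS26} test FO with modulo counting in constant time on graphs with components of bounded size.

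Several of our ingredients have earlier sources. A witness too small for the tester to see underlies the non-testable $\forall^*\exists^*$ property of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS} in the dense model. Repeating the input so that a proof becomes a negligible part of it is a device of Fischer and Fortnow~\cite{FF}. Comparing random parities with consistent ones comes from the lower bound for bipartiteness in~\cite{GR02}, and Lemma~\ref{lem:girth} is a standard greedy argument in the spirit of Erd\H{o}s and Sachs~\cite{ES}. Binary trees with horizontal edges are a familiar locally checkable gadget in distributed computing (see e.g.~\cite{BCMOS}), and our rule $ps^2=sp$ is the Baumslag--Solitar relation. From~\cite{AKP} we keep the use of a tree to carry constraints between levels, the encoding of elements by cycles, the translation of forbidden balls into $\Pi_2$ sentences and marked graphs, and the idea of planting the existential witnesses of a $\Sigma_2$ sentence. Our contribution is to combine these ingredients so that expanders are no longer needed.

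\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:formula} introduces our sentence, Section~\ref{sec:graphs} turns it into a $\Pi_2$-property of graphs, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:sigma2} treats $\Sigma_2$ and Section~\ref{sec:gsf} treats GSF-locality. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs, relational structures and first-order logic}

Graphs are finite, simple and undirected, and paths do not repeat vertices. The \emph{$r$-ball} of a vertex $v$ is the subgraph induced by the vertices at distance at most $r$ from $v$, with $v$ as its centre. We write $\C_d$ for the class of graphs of maximum degree at most $d$.

Signatures are finite and relational, and a structure $A$ has a finite universe $U(A)$. Two elements are adjacent if they lie in a common tuple. This gives meaning to distance, balls and connectivity in structures. We write $\C_{\sigma,d}$ for the class of $\sigma$-structures in which every element lies in at most $d$ tuples, $A[X]$ for the substructure induced by $X$, and $\sqcup$ for disjoint union.

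A property is an isomorphism-closed subclass of $\C_d$ or $\C_{\sigma,d}$. It is in $\Sigma_2$, respectively $\Pi_2$, if it is defined within that class by a sentence $\exists\bar x\forall\bar y\,\chi$, respectively $\forall\bar x\exists\bar y\,\chi$, with $\chi$ quantifier-free.

\subsection{Property testing}

An input with $n$ elements is \emph{$\eps$-close} to a property if at most $\eps dn$ insertions and deletions of edges (or tuples) turn it into a member. Otherwise it is \emph{$\eps$-far}. A tester is given $n$, the elements are numbered $1,\dots,n$, and a query returns the $i$-th neighbour of (or the $i$-th tuple containing) a chosen element. An \emph{$\eps$-tester} accepts members with probability at least $2/3$ and rejects $\eps$-far inputs with probability at least $2/3$. It may be adaptive and may depend arbitrarily on $n$. A property is \emph{testable} if for every $\eps\in(0,1)$ it has $\eps$-testers for all $n$ whose number of queries is bounded independently of $n$.

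We use Hoeffding's inequality~\cite{Hoe} in the following form: a sum of $t$ independent uniform bits is at most $(1/2-\gamma)t$ with probability at most $\exp(-2\gamma^2t)$, for $\gamma>0$.

\section{A class of solvable systems definable in FO}\label{sec:formula}

Let $\sigma$ consist of six binary relation symbols $S,P,E_0,E_1,C_0,C_1$. The \emph{system} of a $\sigma$-structure has a variable $X_x$ over $\F$ for each element $x$, and an equation $X_x+X_y=b$ for each tuple $(x,y)\in E_b$. Let $\varphi$ be the conjunction of the following axioms, for all $x,y$ and $b\in\F$.
\begin{enumerate}
\item[(A0)] $S$ and $P$ are the graphs of total functions $s$ and $p$, and exactly one of $C_0(x,x)$ and $C_1(x,x)$ holds.

We write $c(x)=b$ if $C_b(x,x)$, and we call $x$ a \emph{root} if $c(s(x))=c(x)$.
\item[(A1)] $p(s(s(x)))=s(p(x))$.
\item[(A2)] If $E_b(x,y)$, then $E_b(s(x),s(y))$ and $E_b(p(x),p(y))$.
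\item[(A3)] If $E_b(x,y)$ and one of $x,y$ is a root, then both are roots and $c(x)+c(y)=b$.
\end{enumerate}
Only equations between roots are checked explicitly. This turns out to be enough.

\begin{lemma}\label{lem:solvable}
The system of every finite model of $\varphi$ has a solution.
\end{lemma}

\begin{proof}
Split the universe into the connected components of $E_0\cup E_1$, ignoring directions. Call an element \emph{bad} if the equations of its component have no solution. We must show that no element is bad.

By (A2), $s$ maps each component into a single component, and a solution on the latter pulls back to a solution on the former. So $s$ maps bad elements to bad elements, and so does $p$. By (A3), the component of a root consists of roots, and $c$ solves its equations. So no bad element is a root.

Suppose that bad elements exist. They form a finite set that $s$ maps into itself, so $s^L(x)=x$ for some bad $x$ and some $L\ge1$. Choose such a pair with $L$ as small as possible. None of $x,s(x),s^2(x),\dots$ is a root, so $c$ alternates along this sequence and $L$ is even. Applying (A1) $L/2$ times gives
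\[
s^{L/2}(p(x))=p(s^L(x))=p(x).
\]
Since $p(x)$ is bad, this contradicts the choice of $L$.
\end{proof}

We now describe the structures that a tester will be given. Fix $h\ge1$ and let
\[
T=\{(j,a)\mid 0\le j\le h,\ 0\le a<2^j\},\qquad |T|=2^{h+1}-1 .
\]
This is a binary tree with a cyclic order on each level. Its successor and parent maps are
\[
s(j,a)=(j,\,(a+1)\bmod 2^j),\qquad p(j,a)=(j-1,\lfloor a/2\rfloor)\ \text{ for } j\ge1,\qquad p(0,0)=(0,0).
\]
Two steps along a level move the parent by one step, so $ps^2=sp$ on $T$.

Fix also a graph $G$ of maximum degree at most $13$, and orient its edges arbitrarily. For $\lambda\colon E(G)\to\F$ and $z\colon V(G)\to\F$, define a $\sigma$-structure $A(\lambda,z)$ on $V(G)\times T$ as follows.
\begin{itemize}
\item $S$ and $P$ are the graphs of $s$ and $p$, acting on the second coordinate.
\item For each edge $uv$ of $G$ and each $t\in T$, the tuple $((u,t),(v,t))$ lies in $E_{\lambda(uv)}$.
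\item Each element $x=(v,(j,a))$ has one \emph{colour loop} $(x,x)\in C_{c(x)}$, where $c(x)=a\bmod2$ if $j\ge1$, and $c(x)=z(v)$ if $j=0$.
\end{itemize}
Define $\partial z\colon E(G)\to\F$ by $\partial z(uv)=z(u)+z(v)$.

\begin{lemma}\label{lem:models}
For every $z$, the structure $A(\partial z,z)$ is a model of $\varphi$.
\end{lemma}

\begin{proof}
Axioms (A0)--(A2) hold by construction. The roots are exactly the elements with $j=0$. Tuples of $E_0\cup E_1$ preserve the second coordinate, so (A3) follows from the definition of $\partial z$.
\end{proof}

Counting loops twice, an element of $A(\lambda,z)$ occurs twice in $S$, at most four times in $P$, twice in $C_0\cup C_1$, and at most $13$ times in $E_0\cup E_1$. It thus has at most $21$ occurrences.

\section{Reducing to simple undirected graphs}\label{sec:graphs}

\subsection{Constructing the reduction}

Number the relations of $\sigma$ as $R_1,\dots,R_6$. A \emph{cap} is a copy of $K_{3,3}$ with one edge subdivided. It has seven vertices, no triangle, and one vertex of degree $2$. Given a $\sigma$-structure $A$ in which each element has at most $21$ occurrences, we build a $3$-regular graph $\enc(A)$.
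\begin{enumerate}
\item For each element $x$, take a cycle $Z_x$ of length $21$.
\item For each tuple $(x,y)\in R_i$, add a path $v_0v_1\dots v_{22}$ with $v_0\in Z_x$, $v_{22}\in Z_y$ and new inner vertices, together with the chord $v_iv_{i+2}$. Call this the \emph{link} of the tuple. Each cycle vertex is used at most once as an end of a link.
\item Join each vertex that now has degree $2$ to the degree-$2$ vertex of a new cap.
\end{enumerate}
The \emph{block} of a tuple consists of the $21$ inner vertices of its link and their $19$ caps, so it has $154$ vertices. Moving the tuple from one relation to another changes only edges inside its block.

Conversely, every graph $H$ determines a $\sigma$-structure $\dec(H)$. Its elements are the cycles of length $21$ in $H$. A pair $(Z,Z')$ lies in $R_i$ if $H$ contains a path $w_0\dots w_{22}$ with $w_0\in Z$ and $w_{22}\in Z'$ such that $w_iw_{i+2}$ is an edge.

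\begin{lemma}\label{lem:decode}
The map $x\mapsto Z_x$ is an isomorphism from $A$ to $\dec(\enc(A))$.
\end{lemma}

\begin{proof}
A cycle of $\enc(A)$ that is not one of the $Z_x$ is the triangle of a link, or lies in a cap, or traverses a whole link and so has length at least $22$. Hence the $Z_x$ are the only cycles of length $21$. Each tuple of $A$ is witnessed by its link.

Conversely, let $w_0\dots w_{22}$ witness a tuple of $R_i$. This path enters no cap, because a cap is attached by a bridge and contains neither end of the path. The triangle $w_iw_{i+1}w_{i+2}$ is the triangle $v_jv_{j+1}v_{j+2}$ of a link for some relation $R_j$. Both $w_i$ and $w_{i+2}$ have a neighbour on the path outside the triangle, so $w_{i+1}=v_{j+1}$. From there the path has to follow the link in both directions until it reaches $v_0$ and $v_{22}$. As the lengths agree, it is $v_0\dots v_{22}$ or its reverse. The reverse would give $i+j=20$, which is impossible for $i,j\le6$. Thus $i=j$, and the tuple is the one encoded by the link.
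\end{proof}

Our graph property is
\[
\Prop=\{H\in\C_3\mid H\text{ is $3$-regular and }\dec(H)\models\varphi\}.
\]

\subsection{The property of graphs is definable in \texorpdfstring{$\Pi_2$}{Pi2}}

\begin{lemma}\label{lem:local}
There is a finite set $\mathcal B$ of $200$-balls such that a graph in $\C_3$ belongs to $\Prop$ if and only if none of its $200$-balls is isomorphic to a member of $\mathcal B$. Moreover, $\Prop$ is in $\Pi_2$.
\end{lemma}

\begin{proof}
Written in terms of $S$ and $P$, each axiom imposes on every element $x$ a condition that involves only elements at distance at most $3$ from $x$. Call a vertex $v$ of $H$ \emph{faulty} if its degree is not $3$, or if it lies on a cycle $Z\in U(\dec(H))$ at which one of these conditions fails. Then $H\in\Prop$ if and only if no vertex is faulty.

A cycle of length $21$ has diameter $10$, and related cycles are joined by a path of length $22$. So all cycles within distance $3$ of $Z$ in $\dec(H)$ lie within distance $10+3\cdot32$ of $v$, and the paths witnessing tuples between them lie in the $200$-ball of $v$. This ball therefore determines whether $v$ is faulty. Let $\mathcal B$ contain one ball of each isomorphism type that occurs at a faulty vertex of a graph in $\C_3$.

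Take $B\in\mathcal B$ with vertices $b_1,\dots,b_k$, and let $I$ be the set of indices of the vertices at distance less than $200$ from the centre. Let $\iota_B(\bar x)$ be the quantifier-free formula saying that $b_i\mapsto x_i$ is an isomorphism onto an induced subgraph. Then $B$ does not occur as a $200$-ball exactly when
\[
\forall x_1\dots\forall x_k\,\exists y\ \Big(\iota_B(\bar x)\rightarrow\bigwedge_{j\le k}y\ne x_j\ \wedge\ \bigvee_{i\in I}E(x_i,y)\Big).
\]
A finite conjunction of $\Pi_2$ sentences is equivalent to a $\Pi_2$ sentence.
\end{proof}

\section{On the non-testability of a \texorpdfstring{$\Pi_2$}{Pi2}-property}\label{sec:lower}

\begin{theorem}\label{thm:pi2}
The $\Pi_2$-property $\Prop$ is not testable on $\C_3$. More precisely, for $\eps=10^{-5}$ and every $q\ge2$ there is an $n=2^{\Theta(q)}$ such that every $\eps$-tester for $\Prop$ on $n$-vertex graphs makes more than $q$ queries.
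\end{theorem}

The theorem also gives a non-testable $\Pi_2$-property of relational structures. Indeed, view the graphs in $\C_3$ as structures of degree at most $6$ with one symmetric irreflexive relation. These two conditions are universal, and normalised distances do not change.

\subsection{The hard instances}

Fix $q\ge2$ and put $m=13^{q+1}$.

\begin{lemma}\label{lem:girth}
There is a graph $G$ on $m$ vertices with maximum degree at most $13$, at least $6m$ edges, and no cycle of length at most $q$.
\end{lemma}

\begin{proof}
Take an edge-maximal graph on $m$ vertices subject to the conditions on degrees and cycles. Any two vertices of degree less than $13$ are at distance less than $q$, since otherwise we could join them. So there are at most $1+13+\dots+13^{q-1}\le m/13$ such vertices. The other vertices have degree sum at least $12m$.
\end{proof}

Use this $G$ and $h=4q$ in Section~\ref{sec:formula}, and write $H(\lambda,z)=\enc(A(\lambda,z))$. Changing $\lambda$ or $z$ only moves tuples between $E_0$ and $E_1$ or between $C_0$ and $C_1$. We may therefore build all the graphs $H(\lambda,z)$ on one vertex set, with the same blocks, so that they differ only inside blocks.

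Let $n$ be the size of this vertex set, and let $N=m|T|$. The structure $A(\lambda,z)$ has $N$ elements and at most $3N+13N/2\le10N$ tuples. A cycle $Z_x$ with its caps has at most $168$ vertices. Hence
\begin{equation}\label{eq:size}
N\le n\le168N+154\cdot10N\le2000N,
\end{equation}
and in particular $n=2^{\Theta(q)}$ and $n\ge8q$.

\begin{lemma}\label{lem:far}
If $\lambda$ is uniformly random, then $H(\lambda,0)$ is $10^{-5}$-far from $\Prop$ with probability at least $5/6$.
\end{lemma}

\begin{proof}
Since $|E(G)|\ge6m$, Hoeffding's inequality with $\gamma=1/3$ shows that $\lambda$ differs from a fixed $\partial z$ on fewer than $m$ edges with probability at most $e^{-4m/3}$. As $2^me^{-4m/3}<1/6$, with probability at least $5/6$ the labelling $\lambda$ differs from every $\partial z$ on at least $m$ edges. Fix such a $\lambda$.

Let $H'\in\Prop$ have the same vertices as $H(\lambda,0)$. Call a tuple $(x,y)\in E_b$ of $A(\lambda,0)$ \emph{intact} if $H'$ contains all edges of $Z_x$, of $Z_y$ and of the link of the tuple. In that case $(Z_x,Z_y)\in E_b$ in $\dec(H')$. By Lemma~\ref{lem:solvable}, the equations of the intact tuples have a common solution. By the choice of $\lambda$, each of the $|T|$ layers $V(G)\times\{t\}$ then contains at least $m$ tuples of $E_0\cup E_1$ that are not intact. One missing edge spoils at most $13$ such tuples. By~\eqref{eq:size}, the number of edges of $H(\lambda,0)$ missing from $H'$ is at least $N/13\ge n/26000>3\cdot10^{-5}n$.
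\end{proof}

\subsection{Non-testability}

Fix an algorithm that makes at most $q$ queries. We strengthen it by letting each query return all neighbours of the queried vertex. Let $\acc(H)$ be the probability that it accepts when the vertices of $H$ are numbered uniformly at random.

\begin{lemma}\label{lem:hide}
Let $H,H'\in\C_3$ have the same set of $n\ge8q$ vertices, and let $W$ be the set of vertices whose neighbours in $H$ and $H'$ differ. Then $|\acc(H)-\acc(H')|\le2q\,3^q|W|/n$.
\end{lemma}

\begin{proof}
Run the algorithm on both graphs with the same numbering and the same coins. The runs agree unless the run on $H$ queries a vertex of $W$. In that run, call a query \emph{fresh} if its number appeared in no earlier query or answer. Conditioned on the run so far and on the vertices it has seen, a fresh query hits a uniformly random vertex among the at least $n-4q\ge n/2$ unseen ones. Every queried vertex is at distance less than $q$ from a freshly queried vertex, and at most $3^q|W|$ vertices are at distance less than $q$ from $W$. A union bound over the fresh queries finishes the proof.
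\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi2}]
Suppose that the algorithm is a $10^{-5}$-tester for $\Prop$ on $n$-vertex graphs.

For every $z$, Lemmas~\ref{lem:models} and~\ref{lem:decode} give $H(\partial z,z)\in\Prop$. This graph differs from $H(\partial z,0)$ only inside the blocks of the $m$ colour loops at roots. There are $m|T|$ colour loops in all, so these blocks contain at most $n/|T|\le n/16^q$ vertices. By Lemma~\ref{lem:hide},
\begin{equation}\label{eq:yes}
\acc(H(\partial z,0))\ \ge\ \tfrac23-2q\,(3/16)^q\ >\ \tfrac12\qquad\text{for every }z.
\end{equation}

Now fix the numbering and the coins. The neighbours of a vertex of $H(\lambda,0)$ depend on at most one value $\lambda(uv)$. So the algorithm becomes a decision tree that reads at most $q$ values of $\lambda$. Any $q$ edges of $G$ form a forest, so the linear map that sends $z$ to the restriction of $\partial z$ to these edges is surjective. For uniform $z$, this restriction is therefore uniform. Hence each leaf of the decision tree is reached with the same probability for $\lambda=\partial z$ as for uniform $\lambda$. Averaging over numberings and coins, and using Lemma~\ref{lem:far}, we get
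\[
\mathbb E_z\big[\acc(H(\partial z,0))\big]=\mathbb E_\lambda\big[\acc(H(\lambda,0))\big]\le\tfrac13+\tfrac16=\tfrac12 .
\]
This contradicts~\eqref{eq:yes}.
\end{proof}

\section{On the testability of all \texorpdfstring{$\Sigma_2$}{Sigma2}-properties}\label{sec:sigma2}

In this section $\C$ is either $\C_d$ or $\C_{\sigma,d}$, for an arbitrary signature $\sigma$ and degree bound $d$.

\begin{theorem}\label{thm:sigma2}
Every $\Sigma_2$-property on $\C$ is testable.
\end{theorem}

\begin{proof}
Let the property be defined by $\theta=\exists x_1\dots\exists x_k\forall y_1\dots\forall y_\ell\,\chi$, where $\chi$ is quantifier-free and $k,\ell\ge1$. Call $B\in\C$ \emph{extendable} if there are $M\in\C$ with at most $k$ elements and $\bar a\in U(M)^k$ such that $M\sqcup B\models\forall\bar y\,\chi(\bar a,\bar y)$. A \emph{piece} is an isomorphism type of connected structures in $\C$ with at most $\ell$ elements. Let $\kappa$ be the number of pieces and put $\delta=\eps/(4\kappa)$. Choose $t$ so that $t$ independent trials, each with success probability $\delta$, give fewer than $\ell$ successes with probability at most $1/(6\kappa)$.

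If $n$ is below a suitable constant, the tester reads the whole input $A$. Otherwise it samples $t$ elements uniformly and independently, explores the union $Y$ of their $\ell$-balls, and accepts if and only if $A[Y]$ is extendable. This takes a constant number of queries.

Suppose first that $A\models\forall\bar y\,\chi(\bar a,\bar y)$ for some $\bar a$, and let $M=A[\{a_1,\dots,a_k\}]$. Only boundedly many elements are within distance $\ell+1$ of $M$. For large $n$, the sample avoids them with probability at least $2/3$. Then $M\sqcup A[Y]$ is an induced substructure of $A$. It inherits the universal formula, so the tester accepts.

Now let $A$ be arbitrary. Call a piece \emph{frequent} if at least $\delta n$ elements of $A$ lie in induced copies of it. For large $n$, with probability at least $2/3$ both of the following hold:
\begin{enumerate}
\item[(i)] for each frequent piece, at least $\ell$ samples lie in induced copies of it;
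\item[(ii)] the samples are pairwise at distance greater than $2\ell$.
\end{enumerate}
Assume that (i) and (ii) hold and that the tester accepts, with witnesses $M$ and $\bar a$. It suffices to show that $A$ is then $\eps$-close to a model of $\theta$.

Every disjoint union of at most $\ell$ frequent pieces is isomorphic to an induced substructure of $A[Y]$. Indeed, by (i) we can place its components at distinct samples. Each copy lies within distance $\ell-1$ of its sample, so by (ii) the copies are disjoint and non-adjacent.

At most $\kappa\delta n=\eps n/4$ elements lie in induced copies of infrequent pieces. For large $n$, choose a set $X$ that contains all of them and satisfies $k\le|X|\le\eps n/2$. Pick $u\notin X$. Let $B$ be the disjoint union of $A[U(A)\setminus X]$ and $|X|-|U(M)|$ copies of $A[\{u\}]$. Realise $A'=M\sqcup B$ on $U(A)$ by placing $M$ and these copies on $X$. Then $A'\in\C$, and $A'$ differs from $A$ in at most $2d|X|\le\eps dn$ tuples.

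Any set of at most $\ell$ elements of $B$ induces a disjoint union of frequent pieces. So for every $\bar b\in U(A')^\ell$, the substructure of $A'$ induced by $U(M)$ and $\bar b$ embeds into $M\sqcup A[Y]$ as an induced substructure, by a map that fixes $M$. Hence $A'\models\chi(\bar a,\bar b)$ for all $\bar b$, that is, $A'\models\theta$.
\end{proof}

\section{GSF-locality is not sufficient for proximity-oblivious testing}\label{sec:gsf}

We recall the definitions from~\cite{GR11}. In a \emph{marked graph} $F$, each vertex is marked full, semifull or partial. An \emph{embedding} of $F$ into $H$ is an injective edge-preserving map $f$ with two further properties. If $v$ is semifull or full, every edge of $H$ between $f(v)$ and the image of $f$ comes from an edge of $F$. If $v$ is full, $f(v)$ also has no neighbour outside the image.

A property is \emph{GSF-local} if there are sets $\mathcal F_n$ of marked graphs of bounded size such that its $n$-vertex members are exactly the graphs into which no member of $\mathcal F_n$ embeds. It is \emph{non-propagating} if the $\mathcal F_n$ can be chosen so that the following holds for some non-decreasing function $g$ with $g(\beta)\to0$ as $\beta\to0$. Whenever the property has $n$-vertex members, and a set of $\beta n$ vertices of an $n$-vertex graph meets every embedding of every member of $\mathcal F_n$, that graph is $g(\beta)$-close to the property.

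A \emph{proximity-oblivious tester} always accepts members, and rejects other inputs with probability at least a positive non-decreasing function of their distance from the property. Goldreich and Ron~\cite[Theorem~5.5]{GR11} proved that a property of bounded-degree graphs has such a tester with constant query complexity if and only if it is GSF-local and non-propagating.

\begin{theorem}\label{thm:gsf}
The property $\Prop\subseteq\C_3$ is GSF-local and not testable. In particular, it has no constant-query proximity-oblivious tester and fails the non-propagation condition.
\end{theorem}

\begin{proof}
In each ball of the set $\mathcal B$ from Lemma~\ref{lem:local}, mark the vertices at distance less than $200$ from the centre as full, and the others as semifull. An embedding of this marked graph is the same as an occurrence of the ball. So one finite set of marked graphs defines $\Prop$ for all $n$. By Theorem~\ref{thm:pi2}, $\Prop$ is not testable. Repeating a constant-query proximity-oblivious tester would give an ordinary tester, so $\Prop$ has none. The last assertion now follows from the theorem of Goldreich and Ron.
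\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved the separation between $\Sigma_2$ and $\Pi_2$ in the bounded-degree model, together with its consequence for proximity-oblivious testing. The new proof shows that the reason for non-testability can be the same as in the dense model~\cite{AFKS}: a first-order sentence can check a witness that occupies a vanishing fraction of the input.

Our bound is logarithmic because a tester can climb to the root in $O(\log n)$ steps. It would be interesting to know how far the bound can be raised by hiding the witness better. In particular, our argument does not decide whether every FO property can be tested with a sublinear number of queries, a question raised in~\cite{AKP}.

\end{document}
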